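\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\ba}{{\bf a}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[CLT of the empirical spectral distribution]{Sample covariance matrices with finite variance: CLT of the empirical spectral distribution, with or without smoothing}
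\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the empirical spectral distribution of a sample covariance matrix, smoothed or not, obeys a central limit theorem (CLT) at every point of the bulk, assuming only that the entries have finite variance. We find the asymptotic mean and covariance, and from them the necessary and sufficient moment condition for universality. CLTs for the quantiles and for individual eigenvalues follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_{ij}$, $i,j\geq1$, be independent copies of a real random variable $X$ with $\E X=0$ and $\E X^2=1$, and consider the sample covariance matrix
$$
\bA_n=\frac1n\bX_n\bX_n^T,\qquad \bX_n=(X_{ij})_{p\times n}.
$$
Its eigenvalues $\lambda_1\leq\dots\leq\lambda_p$ are described by the empirical spectral distribution (ESD)
$$
F^{\bA_n}(x)=\frac1p\sum_{i=1}^pI(\lambda_i\leq x).
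$$
When $p$ grows in proportion to $n$, the ESD converges almost surely to the Marchenko--Pastur (MP) law, with no further assumption on $X$ \cite{MP,BS}. It is natural to ask for the CLT that goes with this law of large numbers.

Pan, Shao and Zhou \cite{PSZ} gave an answer for the kernel estimator of \cite{JPSZ}, which can be written as
\begin{equation}\label{Fn}
F_n(x)=\int F^{\bA_n}(x-hu)K(u)\,du .
\end{equation}
They showed that $F_n(x)$ is asymptotically normal around the MP law, at the rate $n/\sqrt{\ln n}$. Their theorem requires $\E X^4=3$, $\E X^{32}<\infty$, $\lim p/n<1$, an analytic kernel, and a bandwidth in the window $1\ll nh^2\ll\sqrt{\ln n}$.

The ESD itself is the case $h=0$. Its CLT is due to Gustavsson \cite{Gu} and O'Rourke \cite{OR} for Gaussian Wigner matrices and to Su \cite{Su} for complex Wishart matrices, and it extends to entries that match four Gaussian moments \cite{TV,Da}. For Wigner matrices, Bourgade and Mody \cite{BM} and Landon and Sosoe \cite{LS} removed the moment matching, and \cite{LLS} allowed a variance profile. These works, like the mesoscopic CLT for sample covariance matrices in \cite{LSX}, assume moments of all orders. He \cite{He} showed that in sparse matrices a large fourth moment produces larger Gaussian fluctuations, which are fully correlated. For entries with an infinite fourth moment and a power tail, Benaych-Georges and Maltsev \cite{BGM} and Malysheva \cite{Ma} proved CLTs for the trace of the resolvent at a fixed nonreal point. For a different statistic, the log-determinant of a square matrix, Liu, Shao, Shi and Xu \cite{LSSX} recently found two thresholds for universality, at fourth moments diverging like $\sqrt{\ln n}$ and like $\ln n$. They also obtained a CLT with the exact mean and variance when the entries have bounded densities and the divergence is at most a power of $\ln n$.

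The aim of this paper is to prove the CLT for the ESD under the hypothesis of the MP theorem and nothing more. We show that
\begin{equation}\label{clean}
\frac{F^{\bA_n}(x)-\E F^{\bA_n}(x)}{\sqrt{\Var F^{\bA_n}(x)}}\stackrel{d}{\longrightarrow}N(0,1)
\end{equation}
at every point $x$ of the bulk, whenever $\E X^2=1$. No density, symmetry or regularity of the tail is assumed. The same holds for $F_n(x)$, with no lower bound on the bandwidth. We also show that the ESD has the same limit as for Gaussian entries, with the MP law as center and $\pi p/\sqrt{\ln n}$ as scale, if and only if $\E X^4I(|X|\leq t)=o(\sqrt{\ln t})$.

\section{Main results}

Throughout, $c_n=p/n\to c\in(0,\infty)$. The MP distribution function is denoted by $\F_c$. On the bulk $(a,b)$, where $a=(1-\sqrt c)^2$ and $b=(1+\sqrt c)^2$, it has density $f_c(x)=(2\pi cx)^{-1}\sqrt{(b-x)(x-a)}$. We put $\F_{c_n,h}(x)=\int\F_{c_n}(x-hu)K(u)du$.

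The bandwidth $h=h(n)\geq0$ tends to zero, and
$$
H_n=\ln\frac1{h+n^{-1}} .
$$
We assume that the kernel is bounded and satisfies
\begin{equation}\label{K1}
\int K(u)du=1,\qquad\int|K(u)|\ln(2+|u|)du<\infty,
\end{equation}
and that
\begin{equation}\label{K2}
n\int_{h|u|>\eps}|K(u)|du=o(\sqrt{H_n})\quad\text{for every }\eps>0 .
\end{equation}
Condition \eqref{K2} is void if $h=0$ or if $K$ has compact support. It also holds if $\int u^2|K(u)|du<\infty$ and $nh^2=o(\sqrt{\ln n})$.

The tail of $X$ enters through the truncated moments
$$
L_n=\E\min(X^4,n^2),\qquad L_n^*=\E\min(X^4,nX^2).
$$
By dominated convergence $L_n\leq L_n^*=o(n)$, and both tend to $\E X^4\in[1,\infty]$. Write $x\in(a,b)$ as $x=1+c-2\sqrt c\cos\vartheta$ with $\vartheta\in(0,\pi)$, and set
$$
\omega(x)=c^{-1/2}e^{i\vartheta},\qquad\phi_x(u)=\arg(1+\omega(x)u),\quad u\geq0 .
$$
Arguments and logarithms take their principal values. Define
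\begin{align*}
\Gamma_n(x,x')&=np\,\E\big[\phi_x(X^2/n)\phi_{x'}(X^2/n)\big],\\
B_n(x)&=np\,\E\big[\phi_x'(0)X^2/n-\phi_x(X^2/n)\big],\\
\Sigma_n(x,x')&=\ln\frac1{|x-x'|+h+n^{-1}}+\Gamma_n(x,x'),\qquad\sigma_n^2(x)=\Sigma_n(x,x).
\end{align*}
We have $\phi_x'(u)=\Im\omega/|1+\omega u|^2$. So for $x$ in a compact subset of $(a,b)$, $\phi_x(u)\asymp\min(u,1)$ and $\partial_x\phi_x(u)=O(\min(u,1))$, while $\phi_x'(0)u-\phi_x(u)$ and its $x$-derivative are $O(\min(u^2,u))$. On such a set, uniformly in $n$, it follows that
\begin{equation}\label{size}
\Gamma_n(x,x)\asymp L_n,\quad\text{and}\quad\Gamma_n/L_n,\ B_n/L_n^*\ \text{ are bounded and Lipschitz.}
\end{equation}

Our first result is the CLT for $Z_n(x)=\pi p\big(F_n(x)-\E F_n(x)\big)$.

\begin{theorem}\label{th1}
Suppose that
\begin{itemize}
\item[1)] $0\leq h\to0$;
\item[2)] $K$ is bounded and satisfies \eqref{K1} and \eqref{K2};
\item[3)] the $X_{ij}$ are i.i.d.\ with $\E X=0$ and $\E X^2=1$, and $c_n\to c\in(0,\infty)$.
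\end{itemize}
Let $J\subset(a,b)$ be a compact interval. Then, uniformly in $x,x'\in J$,
\begin{align}
\Cov\big(Z_n(x),Z_n(x')\big)&=\Sigma_n(x,x')+o(H_n+L_n),\label{cov}\\
\pi p\big(\E F_n(x)-\F_{c_n,h}(x)\big)&=B_n(x)+o(\sqrt{H_n}+L_n^*).\label{mean}
\end{align}
Moreover, for fixed $l_1,\dots,l_d\in\R$ and any $x_1,\dots,x_d\in J$, which may depend on $n$,
\begin{equation}\label{clt}
\E\exp\Big(i\sum_j\frac{l_jZ_n(x_j)}{\sigma_n(x_j)}\Big)-\exp\Big(-\frac12\sum_{j,k}\frac{l_jl_k\Sigma_n(x_j,x_k)}{\sigma_n(x_j)\sigma_n(x_k)}\Big)\to0 .
\end{equation}
In particular $\Var Z_n(x)\sim\sigma_n^2(x)\asymp H_n+L_n$, and \eqref{clean} holds, for $F_n$ as well as for $F^{\bA_n}$.
\end{theorem}

The next theorem says exactly when the law of $X$ disappears from the limit.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, the following hold.
\begin{itemize}
\item[(a)] For any given $x\in(a,b)$, $Z_n(x)/\sqrt{H_n}\stackrel d\to N(0,1)$ if and only if $L_n=o(H_n)$.
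\item[(b)] The convergence
\begin{equation}\label{univ}
\frac{\pi p}{\sqrt{H_n}}\big(F_n(x)-\F_{c_n,h}(x)\big)\stackrel d\longrightarrow N(0,1)
\end{equation}
holds for every $x\in(a,b)$ if and only if $L_n^*=o(\sqrt{H_n})$.
\end{itemize}
In either case the convergence is joint at distinct fixed points, with the identity as covariance matrix.
\begin{itemize}
\item[(c)] Suppose that $h=0$, or that $\int uK(u)du=0$, $\int u^2|K(u)|du<\infty$ and $nh^2=o(\sqrt{\ln n})$. Then $\F_{c_n,h}$ may be replaced by $\F_{c_n}$ in \eqref{univ}. The conditions in (a) and (b) are then equivalent, respectively, to
$$
\E X^4I(|X|\leq t)=o(\ln t)\quad\text{and}\quad\E X^4I(|X|\leq t)=o(\sqrt{\ln t}),\qquad t\to\infty.
$$
\end{itemize}
\end{theorem}

\begin{remark}
In the window of \cite{PSZ} one has $H_n\sim\frac12\ln n$. So (b) and (c) contain Theorem 1 of that paper, with $p$ in place of the factor $n$ printed there, as the normalization $1/p$ of the ESD requires. The two thresholds in (c) are the analogues of those found in \cite{LSSX} for determinants.
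\end{remark}

\begin{remark}
Let $h=0$ and $\P(|X|>t)\sim\gamma t^{-\nu}$ with $\gamma>0$. If $\nu=4$, then $\sigma_n^2(x)\sim(1+2\gamma\sin^2\vartheta)\ln n$, and both parts of the covariance survive. If $2<\nu<4$, the standard deviation of $F^{\bA_n}(x)$ is of order $n^{-\nu/4}$. This is the order found for resolvents in \cite{BGM,Ma}.
\end{remark}

We turn to quantiles. Let $x_\alpha\in(a,b)$, $\alpha=\F_c(x_\alpha)$ and $\alpha_n\to\alpha$, and put
$$
x_{n,\alpha}=\inf\{x:F_n(x)\geq\alpha_n\},\qquad\bar x_{n,\alpha}=\inf\{x:\E F_n(x)\geq\alpha_n\}.
$$
For $h=0$ and $\alpha_n=j/p$, the quantile $x_{n,\alpha}$ is the eigenvalue $\lambda_j$.

\begin{theorem}\label{th3}
If the assumptions of Theorem \ref{th1} hold and $K\geq0$, then
$$
\frac{\pi pf_c(x_\alpha)}{\sigma_n(x_\alpha)}\big(x_{n,\alpha}-\bar x_{n,\alpha}\big)\stackrel d\longrightarrow N(0,1).
$$
In the setting of Theorem \ref{th2}(c), if $\E X^4I(|X|\leq t)=o(\sqrt{\ln t})$, one may replace $\sigma_n(x_\alpha)$ by $\sqrt{H_n}$ and $\bar x_{n,\alpha}$ by the $\alpha_n$-quantile of $\F_{c_n}$.
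\end{theorem}

Section \ref{s:fd} approximates the ESD by a martingale. It uses a local MP law, which is proved in Section \ref{s:rate}. The mean is computed in Section \ref{s:mean}. Theorems \ref{th1} and \ref{th2} are deduced in Section \ref{s:12}, and Theorem \ref{th3} in Section \ref{s:3}. Appendix 1 contains the lemmas on quadratic forms, and Appendix 2 the calculation of the covariance.

We end this section with the two ideas of the proof. First, the martingale decomposition at a fixed point $z$, used in \cite{PSZ}, has errors of order $1/(n(\Im z)^2)$, which confines it to $h\gg n^{-1/2}$. We add the columns of $\bX_n$ one at a time and move $z$ at each step, so that $n\Im z$ is comparable to the number of columns still missing. The errors are then summable down to $\Im z\asymp1/n$. This is a discrete form of the method of characteristics. That method goes back to \cite{MP}; for Dyson Brownian motion see \cite{HL,Bo}, and \cite{Ca} for a recent application to counting functions. Second, we compare a quadratic form $\bs^T\bG\bs$ with $|\bs|^2p^{-1}\tr\bG$ rather than with its mean, and divide the difference by a quantity of size $1+|\bs|^2$. The ratio is square integrable and almost centered even if $\E X^4=\infty$, so the matrix never has to be truncated.

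\section{Martingale approximation of the process}\label{s:fd}

From now on $n$ is large. We write $A\lesssim B$ for $A\leq CB$, where $C$ may depend on $c$, the law of $X$ and the fixed compact sets involved. The $L^j$ norm of a random variable is $\|\cdot\|_j$. Put $L=L_n\geq1/2$ and
$$
\delta=L/n\to0,\qquad v=\E\min(X^2,n)\to1,\qquad\tau=c_nv .
$$
Let $n^{1/2}\bs_k$ be the $k$th column of $\bX_n$, $R_k=|\bs_k|^2$ and $\E_k=\E(\cdot\,|\bs_1,\dots,\bs_k)$. For $z=u+i\eta\in\C^+$ we always write $\ell=n\eta$. Define
$$
\bA_{(k)}=\sum_{j\leq k}\bs_j\bs_j^T,\qquad\bG_k=(\bA_{(k)}-z)^{-1},\qquad m_k=\frac1p\tr\bG_k,
$$
$$
V_k=\frac1p\sum_i|(\bG_k)_{ii}-m_k|^2,\qquad\beta_k=\frac1{1+\bs_k^T\bG_{k-1}\bs_k}.
$$
We use the standard facts (see \cite{BS})
\begin{equation}\label{std}
|m_k-m_{k-1}|\leq\frac1{p\eta},\qquad|\beta_k|\leq\frac{|z|}\eta,\qquad\sum_j|(\bG_k)_{ij}|^2=\frac{\Im(\bG_k)_{ii}}\eta .
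\end{equation}
For $m\in\C^+$, $r\geq0$ and $t\in[0,1]$ let
$$
q(m)=\frac1{1+\tau m},\qquad\Theta_m(r)=\arg(1+mr),\qquad\Psi_t(m)=-\frac1m+tvq(m).
$$
Let $\mu_t(z)$ be the solution in $\C^+$ of $\Psi_t(\mu)=z$. For $t>0$ it is the Stieltjes transform of the MP law with ratio $c_n/t$, dilated by $tv$. We have
\begin{equation}\label{stab}
\Psi_t(m)-\Psi_t(m')=\frac{m-m'}{mm'}\big[1-tv\tau\,mq(m)\,m'q(m')\big].
\end{equation}
Here $mq(m)=(\tau+1/m)^{-1}\in\C^+$, and a product of two points of $\C^+$ is never a positive number. Hence the bracket is bounded away from zero when $m,m'$ range over a compact subset of $\C^+$, uniformly in $t$ and $n$.

Fix a compact interval $J_1\subset(a,b)$ and $\kappa\in(0,1/2)$. Choose $t_0\in(0,1)$ such that $J_1\subset((\sqrt t-\sqrt c)^2,(\sqrt t+\sqrt c)^2)$ for all $t\in[t_0,1]$. Let $\cD$ be the set of pairs $(k,z)$ with $1\leq k\leq n$, $|u|\leq1/\kappa$ and $1/n\leq\eta\leq1/\kappa$, such that
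$$
\text{either}\quad\eta\geq\kappa,\qquad\text{or}\quad u\in J_1\ \text{ and }\ k\geq t_0n .
$$
Since the MP density is smooth and positive in the bulk, the values $\mu_{k/n}(z)$, $(k,z)\in\cD$, stay in a compact subset of $\C^+$. Fix $\eps\in(0,1)$ and a convex compact set $\cK\subset\C^+$ that contains their $6\eps$-neighborhood.

\begin{proposition}\label{p1}
For every fixed $j\geq1$, uniformly on $\cD$,
\begin{gather}
\|\beta_k\|_j+\|(\bG_{k-1})_{11}\|_j+\|V_{k-1}\|_j\lesssim1,\label{ll1}\\
\|m_{k-1}-\mu_{k/n}\|_j\lesssim\delta+\ell^{-3/5},\qquad\P(m_{k-1}\notin\cK)\lesssim\ell^{-j}.\label{ll2}
\end{gather}
Moreover, $\|V_{k-1}\|_2\to0$ along every sequence in $\cD$ with $\ell\to\infty$.
\end{proposition}

We postpone its proof to Section \ref{s:rate} and use it here to approximate $N(x)=pF^{\bA_n}(x)$. Put
$$
n_1=\lfloor nL^{-3/4}/4\rfloor,\qquad k_1=n-n_1,
$$
so that $n^{1/4}\leq n_1\leq n/2$, and let
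$$
S(x)=\sum_{i\leq p}\sum_{j\leq k_1}\big[\phi_x(X_{ij}^2/n)-\E\phi_x(X^2/n)\big].
$$

\begin{proposition}\label{p2}
Let $J\subset(a,b)$ be a compact interval. There are martingale differences $Y_k(x)$, $k_1<k\leq n$, for the filtration of the columns, and numbers $\varpi_n\to1$, such that uniformly in $x,x'\in J$
\begin{gather}
\Big\|\pi\big(N(x)-\E N(x)\big)+S(x)+\sum_{k>k_1}Y_k(x)\Big\|_2^2=O(L^{3/4})+o(L),\label{approx}\\
\|Y_k(x)\|_4\lesssim(n-k+1)^{-1/2},\label{Y4}\\
\Big\|\sum_{k>k_1}\E_{k-1}Y_k(x)Y_k(x')-\varpi_n\ln\frac1{|x-x'|+n^{-1}}\Big\|_1\lesssim\ln(2+L).\label{YY}
\end{gather}
\end{proposition}

The rest of this section proves \eqref{approx} and \eqref{Y4}. The estimate \eqref{YY} is proved in Appendix 2.

\subsection{The characteristic}
Let $U_k(z)=\sum_i\arg\big(z-\lambda_i(\bA_{(k)})\big)$. It is the imaginary part of a holomorphic function with derivative $-pm_k$. The formula for the determinant of a rank one perturbation gives
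\begin{equation}\label{rank1}
U_k(z)-U_{k-1}(z)=\arg(1+\bs_k^T\bG_{k-1}(z)\bs_k)\in[0,\pi).
\end{equation}
The branch is identified by shrinking $\bs_k$ continuously to zero. For real $w$,
$$
\Big|\arg(i-w)-\pi I(w>0)+\frac w{1+w^2}\Big|\lesssim\frac1{1+w^2}.
$$
Take $w=(\lambda-x)/\eta$ and integrate against any distribution function $F$, with Stieltjes transform $m_F$. This gives
\begin{equation}\label{desm}
\Big|\int\arg(x+i\eta-\lambda)dF(\lambda)-\pi(1-F(x))\Big|\lesssim\eta|m_F(x+i\eta)|.
\end{equation}

For $x\in J$ put
$$
z_n=x+2i/n,\quad\mu=\mu_1(z_n),\quad q=q(\mu),\quad z_k=\Psi_{k/n}(\mu)=z_n-\frac{n-k}nvq .
$$
Then $\mu_{k/n}(z_k)=\mu$ for $0\leq k\leq n$. Since $-\Im q\asymp1$,
$$
\ell_k:=n\Im z_k\asymp n-k+1 .
$$
Uniformly in $x\in J$, $\mu$ converges to the solution $m_*\in\C^+$ of $x=-1/m_*+1/(1+cm_*)$. The number $\omega=m_*/(1+cm_*)\in\C^+$ satisfies $x=1+c-\omega^{-1}-c\omega$, so it equals $\omega(x)$. Consequently
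\begin{equation}\label{phi}
\Theta_{m_*}(c+u)-\Theta_{m_*}(c)=\phi_x(u),\qquad u\geq0.
\end{equation}

Choose $J_1$ with $J$ in its interior. If $\kappa$ is small enough, then $(k,z')\in\cD$ whenever $z$ lies on the segment $[z_{k-1},z_k]$ and $|z'-z|\leq\Im z/2$. Indeed, $\Im z'<\kappa$ forces $1-k/n\leq C\kappa$ and $|z'-x|\leq C\kappa$, with $C$ independent of $\kappa$. By \eqref{stab}, $|\mu_{k/n}'|\lesssim1$ on $\cD$. So \eqref{ll2} and Cauchy's formula yield
\begin{equation}\label{deriv}
\frac1n\|m_{k-1}'(z)\|_2\lesssim\frac1n+\frac{\delta+\ell_k^{-3/5}}{\ell_k},\qquad z\in[z_{k-1},z_k].
\end{equation}
Also, by \eqref{desm}, \eqref{std} and \eqref{ll2},
\begin{equation}\label{UN}
\big\|U_n(z_n)-\pi(p-N(x))\big\|_2\lesssim1 .
\end{equation}

\subsection{One step along the characteristic}
Let $D_k=U_k(z_k)-U_{k-1}(z_{k-1})$, $1\leq k\leq n$. In this subsection $\bG,m,V$ stand for $\bG_{k-1},m_{k-1},V_{k-1}$ at $z_k$, and $\ell=\ell_k$. Since $p(z_k-z_{k-1})=\tau q$, \eqref{rank1} gives
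\begin{equation}\label{Dk}
D_k=\arg(1+\bs_k^T\bG\bs_k)-\Im(\tau qm)-p\,\Im\int_{z_{k-1}}^{z_k}(m_{k-1}(z)-m)dz .
\end{equation}
The $L^2$ norm of the last term is bounded by the right side of \eqref{deriv}. Write
$$
\arg(1+\bs_k^T\bG\bs_k)=\Theta_m(R_k)+\Xi_k,\qquad\chi=I(L>\sqrt n).
$$
On the event $\{m\in\cK\}$ we estimate $\Xi_k$, conditionally on $\bG$, by Lemma \ref{l3} if $\chi=1$ and by Lemma \ref{l4} if $\chi=0$. By Proposition \ref{p1} and H\"older's inequality, the complementary event contributes $O(\ell^{-2})$ to every $L^2$ norm below.

Consider the drift first. On $\{m\in\cK\}$, apply \eqref{R1} to $\Theta_m-\Theta_\mu$ and use \eqref{Theta}. We get
\begin{align*}
\E_{k-1}\Theta_m(R_k)&=\E\Theta_\mu(R_1)+\Theta_m(\tau)-\Theta_\mu(\tau)+O(\delta|m-\mu|)\\
&=\E\Theta_\mu(R_1)+\Im\big(\tau q(m-\mu)\big)+O(\delta^2+|m-\mu|^2).
\end{align*}
The term linear in $m$ cancels the second term of \eqref{Dk}. Therefore
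\begin{equation}\label{drift}
\E_{k-1}D_k=\E\Theta_\mu(R_1)-\Im(\tau q\mu)+e_k,
\end{equation}
where, by \eqref{Xi1}, \eqref{Xi3}, \eqref{deriv} and Proposition \ref{p1},
\begin{equation}\label{ek}
\|e_k\|_2\lesssim\delta^2+\delta\|V\|_2+\sqrt{\delta/\ell}+\ell^{-9/8}+\chi/\ell .
\end{equation}
Here we used $n^{-1}+\delta/\ell\lesssim\sqrt{\delta/\ell}$.

For the martingale part let $\tilde\xi_{ik}$ be the variable $n^{-1/2}X_{ik}I(X_{ik}^2\leq n)$ minus its mean, and define
\begin{equation}\label{Ydef}
Q_k=\sum_{i\neq j}\bG_{ij}\tilde\xi_{ik}\tilde\xi_{jk},\qquad Y_k(x)=(1-\chi)\Im(qQ_k).
\end{equation}
Then $\E_{k-1}Y_k=0$, and \eqref{Y4} follows from \eqref{Q4} and \eqref{ll1}. The variable $D_k-\E_{k-1}D_k-Y_k$ is the conditional centering of $\Theta_m(R_k)-\Theta_m(\tau)+\Xi_k-Y_k$. If $\chi=0$, replacing $q(m)$ by $q$ in \eqref{Xi2} costs $O(\|m-\mu\|_4\|Q_k\|_4)$ in $L^2$. So \eqref{R1}, \eqref{Xi1} and \eqref{Xi2} give
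\begin{equation}\label{mart}
\|D_k-\E_{k-1}D_k-Y_k\|_2^2\lesssim\delta+\ell^{-9/8}+\chi/\ell .
\end{equation}

We sum over $k>k_1$, using the triangle inequality for $e_k-\E e_k$ and orthogonality for \eqref{mart}. Since $n_1\delta\leq L^{1/4}$ and $\chi\ln n\lesssim L^{1/4}$,
\begin{equation}\label{last}
\Big\|\sum_{k>k_1}(D_k-\E D_k)-\sum_{k>k_1}Y_k(x)\Big\|_2\lesssim L^{1/4}.
\end{equation}

\subsection{The first $k_1$ columns}
The variable $W=U_{k_1}(z_{k_1})-\sum_{j\leq k_1}\Theta_{m_*}(R_j)$ is symmetric in $\bs_1,\dots,\bs_{k_1}$. Keep the notation above with $k=k_1$. The Efron--Stein inequality, \eqref{rank1}, \eqref{Xi1}, \eqref{Theta} and \eqref{R1} give
\begin{align*}
\Var W&\leq k_1\E\Var\big(\Xi_{k_1}+(\Theta_m-\Theta_{m_*})(R_{k_1})\,\big|\,\bs_1,\dots,\bs_{k_1-1}\big)\\
&\lesssim n\big(\ell_{k_1}^{-1}+\delta\,\E V+\delta\,\E|m-m_*|^2\big)=O(L^{3/4})+o(L).
\end{align*}
The last step uses Proposition \ref{p1} and $\ell_{k_1}\asymp n_1\to\infty$. By \eqref{R2} and \eqref{phi}, $\sum_{j\leq k_1}\Theta_{m_*}(R_j)-S(x)$ has variance $o(L)$. Since $U_n(z_n)=U_{k_1}(z_{k_1})+\sum_{k>k_1}D_k$, these two bounds, \eqref{last} and \eqref{UN} prove \eqref{approx}.

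\section{The rate of convergence of the Stieltjes transform}\label{s:rate}

This section proves Proposition \ref{p1}. For Wigner matrices, local laws are known under a fourth moment \cite{GNT} and under a moment of order greater than two \cite{Ag}. Our proof borrows three devices: lower tails of quadratic forms as in \cite{ESY}, descent through geometric scales as in \cite{CMS}, and testing the self-consistent equation against a function of the Stieltjes transform, in the spirit of \cite{LeS}.

Fix $k$ and $u$, put $t=k/n$, and regard all quantities as functions of $\ell$. Write $\mu=\mu_t(z)$ and $\rho=|m_k-\mu|$. Let $W$ be either $|\beta_k|$ or $|(\bG_{k-1})_{11}|$. By the Schwarz--Pick lemma, a holomorphic $f$ on $\C^+$ with $\Im f\geq0$ satisfies
\begin{equation}\label{harn}
|f'(z)|\leq|f(z)|/\eta,\qquad|f(u+i\eta)|\leq T|f(u+iT\eta)|\quad(T\geq1).
\end{equation}
This applies to $m_k$, $\mu_t$, $-\beta_k$ and $(\bG_{k-1})_{11}$. Define
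$$
g(m)=c_n(1+zm)-t+tq(m)=c_nm\big(\Psi_t(\mu)-\Psi_t(m)\big).
$$
By \eqref{stab}, $(m-\mu)/g(m)$ is bounded and Lipschitz on $\cK$. From $g(\mu)=0$ we get $c_n\Im(z\mu)=-t\Im q(\mu)$. After decreasing $\eps$, we may therefore assume that
\begin{equation}\label{imzm}
\Im(zm)\gtrsim1\quad\text{if }\eta<\kappa\text{ and }|m-\mu|\leq6\eps .
\end{equation}

We shall prove by downward induction that, for a large constant $\ell_*$,
\begin{equation}\label{hyp}
\P(\rho(\ell)>\eps)\leq\exp(-\ell^{1/20}),\qquad\ell\geq\ell_*,\ (k,z)\in\cD .
\end{equation}
The constants in Steps 1--4 do not depend on $\ell_*$. For $\eta\geq\kappa$ we have $\E m_k-\mu\to0$ uniformly. To see this, pass to a subsequence along which $t$ and $z$ converge, and apply the MP theorem, or \eqref{std} if $t\to0$. Changing one column changes $m_k$ by at most $2/(p\kappa)$. So Azuma's inequality gives
\begin{equation}\label{base}
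\P(\rho>\eps)\lesssim e^{-n/C}\qquad(\eta\geq\kappa),
\end{equation}
which starts the induction.

\medskip\noindent{\bf Step 1.} There is a constant $C_0$ such that $W\leq C_0$ for all $\eta\geq\kappa$, and
\begin{equation}\label{step1}
\P(W>C_0,\ \rho\leq5\eps)\lesssim e^{-\ell/C}.
\end{equation}
The first claim follows from \eqref{std} and $\|\bG_{k-1}\|\leq1/\eta$. For the second we may assume that $\eta<\kappa$ and that $\ell$ is large. Then $\rho\leq5\eps$ implies $|m_{k-1}-\mu|\leq6\eps$.

We have $1/|\beta_k|\geq\bs_k^T\bB\bs_k$ with $\bB=\Im\bG_{k-1}\geq0$. Here $\|\bB\|\leq1/\eta$, and $\tr\bB\gtrsim n$ if $\rho\leq5\eps$. Lemma \ref{l1}, applied conditionally on $\bB$, gives \eqref{step1} for $\beta_k$.

Next let $\br^T$ be the first row of $(\bs_1,\dots,\bs_{k-1})$, let $\bY$ consist of the other rows, and put $\underline\bG=(\bY^T\bY-z)^{-1}$. Schur's formula, the rank one bound, and the equality of the nonzero eigenvalues of the two Gram matrices give
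\begin{equation}\label{schur}
-\frac1{(\bG_{k-1})_{11}}=z+z\br^T\underline\bG\br,\qquad\frac zn\tr\underline\bG=c_n(1+zm_{k-1})-t+O(1/\ell).
\end{equation}
The matrix $\bB=\Im(z\underline\bG)$ is nonnegative and independent of $\br$, with $\|\bB\|\leq|z|/\eta$. By \eqref{imzm}, $\tr\bB\gtrsim n$ if $\rho\leq5\eps$. Lemma \ref{l1} again gives \eqref{step1}.

We also take $C_0\geq\sup\{|1+mr|^{-1}:m\in\cK,\ r\geq0\}$.

\medskip\noindent{\bf Step 2.} By \eqref{harn} there is a constant $T_0\in(1,2]$ such that, for $\eta<\kappa$,
\begin{equation}\label{cont}
\rho(T_0\ell)\leq\eps\quad\text{implies}\quad\rho(\ell)\leq4\eps .
\end{equation}
Fix $\ell\geq\ell_*\geq2$ and assume \eqref{hyp} at all scales from $T_0\ell$ upward. By \eqref{harn} and Step 1,
\begin{equation}\label{Wtail}
\P(W(\ell)>C_0T)\leq\P(W(T\ell)>C_0)\lesssim\exp\big(-(T\ell)^{1/20}\big),\qquad T\geq T_0 .
\end{equation}
Use \eqref{step1} where $W\leq C_0\ell$, and integrate \eqref{Wtail} over $T\geq\ell$. We obtain
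\begin{equation}\label{step2}
\E W^2I(W>C_0,\ \rho\leq5\eps)\lesssim\gamma:=\exp(-\ell^{1/10}/2).
\end{equation}
Let $V^\sharp=p^{-1}\sum_i|(\bG_{k-1})_{ii}|^2I(|(\bG_{k-1})_{ii}|>C_0)$. Since the rows are exchangeable,
\begin{equation}\label{Vsharp}
V_{k-1}\leq C_0^2+V^\sharp,\qquad\E V^\sharp I(\rho\leq5\eps)\lesssim\gamma .
\end{equation}

\medskip\noindent{\bf Step 3.} Put $\theta=\delta+1/\ell$. Suppose that $w\geq1/(p\eta)$, $2w\leq r_1\leq r_2$ and $r_2+3w\leq5\eps$. We claim that, for a constant $C_1\geq1$,
\begin{equation}\label{shell}
r_1\P(r_1\leq\rho\leq r_2)\leq C_1\Big(\theta+\frac{\sqrt\theta}{\ell w}\Big)\P(r_1-3w\leq\rho\leq r_2+3w)+C_1\gamma .
\end{equation}
We have $\sum_{j\leq k}\bs_j^T\bG_k\bs_j=p(1+zm_k)$ and $\bs_k^T\bG_k\bs_k=1-\beta_k$. Since the columns are exchangeable, every bounded function $\Phi$ satisfies
\begin{equation}\label{stein}
\E\big[g(m_k)\Phi(m_k)\big]=-t\,\E\big[(\beta_k-q(m_k))\Phi(m_k)\big].
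\end{equation}
Let $\psi$ be equal to $1$ on $[r_1,r_2]$, equal to $0$ outside $[r_1-w,r_2+w]$, and linear in between. Take
$$
\Phi(m)=\psi(|m-\mu|)\,|m-\mu|/g(m).
$$
This function is bounded and has Lipschitz constant $O(1/w)$. The left side of \eqref{stein} is $\E\rho\psi(\rho)$, which is at least the left side of \eqref{shell}.

Write $m=m_{k-1}$ and $\Omega=\{r_1-2w\leq|m-\mu|\leq r_2+2w\}$. This event is independent of $\bs_k$. By \eqref{std}, $\Phi(m_k)$ vanishes off $\Omega$, and $r_1-3w\leq\rho\leq r_2+3w$ on $\Omega$. On $\Omega$ let $\zeta$ be as in Lemma \ref{l3}, with $\bG=\bG_{k-1}$ and $\bs=\bs_k$. Then
$$
\beta_k=\frac1{(1+mR_k)(1+\zeta)}=\beta^\circ+\beta_k\zeta^2,\qquad\beta^\circ:=\frac{1-\zeta}{1+mR_k}.
$$
If $|\beta_k|>C_0$, then $|1+\zeta|\leq1$ and so $|\zeta|\leq2$. Hence
$$
|\beta_k-\beta^\circ|\leq C_0|\zeta|^2+4|\beta_k|I(|\beta_k|>C_0).
$$
By \eqref{R1}, \eqref{zeta} and \eqref{Vsharp}, on $\Omega$,
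$$
|\E_{k-1}\beta^\circ-q(m)|\lesssim\delta,\qquad\E_{k-1}|\zeta|^2+\E_{k-1}|\beta^\circ-q(m)|^2\lesssim\theta(1+V^\sharp).
$$
Now split $(\beta_k-q(m_k))\Phi(m_k)$ into
\begin{multline*}
\big[\beta_k-\beta^\circ+q(m)-q(m_k)\big]\Phi(m_k)+(\beta^\circ-q(m))\Phi(m)\\
+(\beta^\circ-q(m))(\Phi(m_k)-\Phi(m)),
\end{multline*}
and take expectations over $\Omega$. By \eqref{step2} and \eqref{Vsharp}, the three terms contribute
$$
O(\theta\P(\Omega)+\gamma),\qquad O(\delta\P(\Omega)),\qquad O\Big(\frac{\sqrt\theta}{\ell w}\big(\P(\Omega)+\gamma\big)\Big).
$$
As $\ell w\gtrsim1$, this proves \eqref{shell}.

\medskip\noindent{\bf Step 4.} Take
$$
r=8C_1\theta+\ell^{-3/5},\qquad j_0=\lceil\ell^{1/12}\rceil,\qquad w=r/(6j_0),
$$
and let $P_j=\P(r-3jw\leq\rho\leq4\eps+3jw)$. For large $\ell_*$ and $n$ we have $r\leq\eps$ and $w\geq1/(p\eta)$. Also
$$
\frac{\sqrt\theta}{\ell wr}\lesssim\frac{j_0}{\ell r^{3/2}}\lesssim\ell^{1/12-1/10}.
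$$
So \eqref{shell}, with $r_1=r-3jw\geq r/2$, gives $P_j\leq\frac12P_{j+1}+2C_1\gamma/r$ for $0\leq j<j_0$. Thus
$$
P_0\leq2^{-j_0}+4C_1\gamma/r\leq\exp(-\ell^{1/15}).
$$
We bound $\P(\rho>4\eps)$ by \eqref{base} if $\eta\geq\kappa$, and by \eqref{cont} and the induction hypothesis otherwise. For large $\ell_*$ this gives
\begin{equation}\label{final}
\P(\rho\geq r)\leq\exp(-\ell^{1/15})+\exp\big(-(T_0\ell)^{1/20}\big)\leq\exp(-\ell^{1/20}).
\end{equation}
Since $r\leq\eps$, the induction is complete, and \eqref{Wtail} and \eqref{final} hold for all $\ell\geq\ell_*$.

The tail bound \eqref{Wtail} gives \eqref{ll1} for $\ell\geq\ell_*$, and \eqref{harn} extends it to $\ell\geq1$. In particular all moments of $m_{k-1}$ are bounded. With \eqref{final} and \eqref{std}, this proves \eqref{ll2}.

\medskip\noindent{\bf Step 5.} Let $\ell\to\infty$. We may assume $k\geq2$, since $V_0=0$. By Schur's formula, each diagonal entry of $\underline\bG$ is distributed as $-\beta_{k-1}/z$ for the model with $p-1$ rows. These entries are bounded in $L^2$, by \eqref{ll1} for that model with a slightly smaller $t_0$. The law of large numbers gives $|\br|^2-(k-1)/n\to0$ in probability. So \eqref{quad} shows that $\br^T\underline\bG\br-n^{-1}\tr\underline\bG\to0$ in probability. By \eqref{schur}, \eqref{ll2} and $g(\mu)=0$,
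$$
-\frac1{(\bG_{k-1})_{11}}=z-tq(\mu)+o_p(1)=-\frac1\mu+o_p(1).
$$
Thus $(\bG_{k-1})_{11}-m_{k-1}\to0$ in probability, and in $L^4$ by \eqref{ll1}. It follows that $\|V_{k-1}\|_2\to0$. \qed

\section{The asymptotics of the mean function}\label{s:mean}

\begin{proposition}\label{p3}
Uniformly for $x$ in a compact subset of $(a,b)$,
$$
\pi\big(\E N(x)-p\F_{c_n}(x)\big)=B_n(x)+O(\sqrt L)+o(L_n^*).
$$
\end{proposition}

\begin{proof}
We use the notation of Section \ref{s:fd} and sum \eqref{drift} over all $k$. The norms $\|V_{k-1}(z_k)\|_2$ are bounded, and they tend to zero uniformly over $k\leq n-\sqrt n$. So \eqref{ek} gives $\sum_k\|e_k\|_2=O(\sqrt L)+o(L)$. As $z_0=-1/\mu$,
\begin{equation}\label{EU}
\E U_n(z_n)=p\arg(-1/\mu)+n\E\Theta_\mu(R_1)-n\Im(\tau q\mu)+O(\sqrt L)+o(L).
\end{equation}
For $z\in\C^+$ and $\mu_1=\mu_1(z)$ we have the identity
$$
p\int\ln(z-\lambda)d\F_{c_n}(\lambda/v)=p\ln(-1/\mu_1)+n\ln(1+\tau\mu_1)-n\tau\mu_1q(\mu_1).
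$$
Indeed, the derivative of the right side is $-p\mu_1\Psi_1'(\mu_1)\mu_1'=-p\mu_1$, which is that of the left side, and the difference tends to zero as $z\to i\infty$. Take imaginary parts at $z_n$ and combine with \eqref{EU}, \eqref{desm} and \eqref{UN}. This yields
\begin{equation}\label{EN}
\pi\big(\E N(x)-p\F_{c_n}(x/v)\big)=-n\big[\E\Theta_\mu(R_1)-\Theta_\mu(\tau)\big]+O(\sqrt L)+o(L).
\end{equation}
By \eqref{Theta} and \eqref{R1}, replacing $\mu$ by $m_*$ changes the right side by $o(L)$. By \eqref{R3} and \eqref{phi}, the right side is therefore
$$
np\,\E\big[\phi_x'(0)\min(X^2/n,1)-\phi_x(X^2/n)\big]+O(\sqrt L)+o(L).
$$
Finally, $\pi xf_c(x)=c^{-1/2}\sin\vartheta=\phi_x'(0)$ and $n(1-v)=L_n^*-L$. Hence
$$
\pi p\big(\F_{c_n}(x/v)-\F_{c_n}(x)\big)=np\,\phi_x'(0)\,\E\big[X^2/n-\min(X^2/n,1)\big]+o(L_n^*).
$$
Adding this to \eqref{EN} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s:12}

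\noindent{\bf Proof of Theorem \ref{th1}.}
Choose $\eps_0>0$ with $J+[-\eps_0,\eps_0]\subset(a,b)$, and apply Propositions \ref{p2} and \ref{p3} on this larger interval. Let $K_n(u)=K(u)I(h|u|\leq\eps_0)$. By \eqref{K2}, replacing $K$ by $K_n$ changes $pF_n$ and $p\F_{c_n,h}$ by $o(\sqrt{H_n})$, surely and uniformly. Since $H_n\to\infty$, we have $L^{3/4}=o(H_n+L)$ and $\sqrt L=o(\sqrt{H_n}+L)$.

By \eqref{size} and dominated convergence,
\begin{gather*}
\int B_n(x-hu)K_n(u)du=B_n(x)+o(L_n^*),\\
\iint\Gamma_n(x-hu,x'-hu')K_n(u)K_n(u')du\,du'=\Gamma_n(x,x')+o(L).
\end{gather*}
The first relation and Proposition \ref{p3} prove \eqref{mean}.

Let $\bar S(x)$ and $\bar Y_k(x)$ be the integrals of $S(x-hu)$ and $Y_k(x-hu)$ against $K_n(u)du$. By \eqref{approx} and Minkowski's inequality,
\begin{equation}\label{Zapp}
\Big\|Z_n(x)+\bar S(x)+\sum_{k>k_1}\bar Y_k(x)\Big\|_2^2=o(H_n+L).
\end{equation}
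Since $\E\phi_x(X^2/n)\lesssim1/n$ and $k_1/n=1-O(L^{-3/4})$,
\begin{equation}\label{Scov}
\E\bar S(x)\bar S(x')=\Gamma_n(x,x')+O(L^{1/4})+o(L).
\end{equation}
For $h>0$ and real $y,w$, the triangle inequality gives
$$
\Big|\ln\frac{|y|+h+n^{-1}}{|y-hw|+n^{-1}}\Big|\leq\ln(2+|w|)+\ln_+\frac1{|w-y/h|}.
$$
Take $y=x-x'$ and $w=u-u'$. The integral of the right side against $|K(u)K(u')|$ is bounded uniformly in $y/h$, by \eqref{K1} and the boundedness of $K$. So \eqref{YY} implies, for $h=0$ as well,
\begin{equation}\label{Ycov}
\Big\|\sum_{k>k_1}\E_{k-1}\bar Y_k(x)\bar Y_k(x')-\ln\frac1{|x-x'|+h+n^{-1}}\Big\|_1=o(H_n+L).
\end{equation}

Reveal the entries of the first $k_1$ columns one at a time, and then the remaining columns one at a time. In this filtration $\bar S(x)+\sum_k\bar Y_k(x)$ is a sum of martingale differences. By \eqref{Scov} and \eqref{Ycov}, its predictable covariation with the same sum at $x'$ is $\Sigma_n(x,x')+o(H_n+L)$ in $L^1$. With \eqref{Zapp} this proves \eqref{cov}.

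By \eqref{Y4}, the sum of the fourth moments of the differences is
$$
O\Big(np\,\E\min(X^2/n,1)^4+\sum_{j\geq1}j^{-2}\Big)=O(L)=o\big((H_n+L)^2\big).
$$
This is Lyapunov's condition. The double sum in \eqref{clt} is bounded, so it suffices to prove \eqref{clt} along subsequences on which this sum converges. If the limit is positive, apply the martingale CLT \cite[Theorem 35.12]{Bi}. Otherwise the linear combination tends to zero in $L^2$ by \eqref{cov}. \qed

\medskip\noindent{\bf Proof of Theorem \ref{th2}.}
We know that $Z_n(x)/\sigma_n(x)\stackrel d\to N(0,1)$. By the convergence of types theorem, for constants $y_n$ we have $(Z_n(x)+y_n)/\sqrt{H_n}\stackrel d\to N(0,1)$ if and only if $\sigma_n^2(x)\sim H_n$ and $y_n=o(\sqrt{H_n})$. In view of \eqref{size} and \eqref{mean}, this proves (a) and the sufficiency in (b). The joint convergence follows from \eqref{clt}.

For the necessity in (b), take $x\in(a,1+c)$, so that $\Re\omega(x)>0$. Then
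$$
\phi_x'(0)-\phi_x'(u)=\Im\omega\,\big(1-|1+\omega u|^{-2}\big)\gtrsim\min(u,1),
$$
and hence $B_n(x)\gtrsim L_n^*$. So the right side of \eqref{mean} is $o(\sqrt{H_n})$ only if $L_n^*=o(\sqrt{H_n})$.

In the setting of (c), $H_n\asymp\ln n$. Taylor's formula on $\{h|u|\leq\eps_0\}$ and Chebyshev's inequality on its complement give $\F_{c_n,h}(x)-\F_{c_n}(x)=O(h^2)=o(\sqrt{H_n}/n)$. Let $M(t)=\E X^4I(|X|\leq t)$. A dyadic decomposition shows that
$$
M(\sqrt n)\leq L_n\leq L_n^*\leq M(\sqrt n)+\sum_{j\geq0}4^{-j}M(2^{j+1}\sqrt n).
$$
Since $M$ is nondecreasing, both equivalences follow. \qed

\section{Proof of Theorem \ref{th3}}\label{s:3}

Put $f=f_c(x_\alpha)$ and $\Delta=\sigma_n(x_\alpha)/(\pi pf)$, so that $\Delta\to0$ and $n\Delta\to\infty$. We claim that for $y_n\to x_\alpha$ and fixed $s\in\R$,
\begin{equation}\label{incr}
\E F_n(y_n+s\Delta)-\E F_n(y_n)=(fs+o(1))\Delta .
\end{equation}
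Let $\nu_n$ be the measure with distribution function $s\mapsto\Delta^{-1}\E F^{\bA_n}(y_n+s\Delta)$. By \eqref{ll2} and \eqref{std}, for each $w\in\C^+$,
$$
\int\Im\frac1{s-w}\,\nu_n(ds)=\Im\E m_n(y_n+w\Delta)\to\pi f .
$$
The measures $(1+s^2)^{-1}\nu_n(ds)$ thus have bounded mass. Each of their limit points on $\R\cup\{\infty\}$ gives a Poisson representation of the constant $\pi f$. That representation is unique, so $\nu_n\to f\,ds$ vaguely. This proves \eqref{incr} for $h=0$.

For general $h$, apply this at $y_n-hu$ and integrate against $K_n(u)du$, with $K_n$ as in Section \ref{s:12}. Dominated convergence applies, because the expected mass of $[y-|s|\Delta,y+|s|\Delta]$ under the ESD is at most $2|s|\Delta\,\Im\E m_n(y+i|s|\Delta)\lesssim\Delta$, locally uniformly in $y\in(a,b)$. The part $K-K_n$ contributes $o(\Delta)$ by \eqref{K2}. The claim follows.

The functions $F_n$ and $\E F_n$ are nondecreasing and right continuous, and $\bar x_{n,\alpha}\to x_\alpha$ by the MP theorem. For each $s>0$ we have $\E F_n(\bar x_{n,\alpha}-s\Delta)<\alpha_n\leq\E F_n(\bar x_{n,\alpha})$. So \eqref{incr} gives $\E F_n(\bar x_{n,\alpha})=\alpha_n+o(\Delta)$. Let $y=\bar x_{n,\alpha}+s\Delta$. Then $\sigma_n(y)\sim\sigma_n(x_\alpha)$ by \eqref{size}, and
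$$
\P(x_{n,\alpha}\leq y)=\P(F_n(y)\geq\alpha_n)=\P\big(Z_n(y)\geq-(s+o(1))\sigma_n(y)\big).
$$
By Theorem \ref{th1} this tends to the standard normal distribution function at $s$.

We used only that $\bar x_{n,\alpha}\to x_\alpha$ and $\E F_n(\bar x_{n,\alpha})=\alpha_n+o(\Delta)$. Under the additional assumptions, the $\alpha_n$-quantile of $\F_{c_n}$ has both properties, by \eqref{mean} and the proof of Theorem \ref{th2}, and $\sigma_n^2(x_\alpha)\sim H_n$. \qed

\section{Appendix 1}

The lemmas below concern a single random vector and do not use Proposition \ref{p1}. Let $\xi,\xi_1,\xi_2,\dots$ be independent copies of $X/\sqrt n$. Thus
\begin{equation}\label{xi}
\E\xi=0,\qquad\E\xi^2=1/n,\qquad\P(|\xi|>1)\leq\E\min(\xi^4,1)=\delta/n .
\end{equation}

\begin{lemma}\label{l1}
There is a constant $C$, depending only on the law of $X$, with the following property. If $\bx$ is a vector of independent copies of $X$ and $\bB\neq0$ is a real nonnegative definite matrix, then
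$$
\P\big(\bx^T\bB\bx\leq C^{-1}\tr\bB\big)\leq C\exp\Big(-\frac{\tr\bB}{C\|\bB\|}\Big).
$$
\end{lemma}

\begin{proof}
Choose $T$ such that $\P(|X|\leq T)\geq1/2$ and $\varsigma^2=\Var(X\mid|X|\leq T)>0$. Let $\mathcal I=\{i:|x_i|\leq T\}$. Note that $\sum_i\bB_{ii}^2\leq\tr\bB^2\leq\|\bB\|\tr\bB$. By Hoeffding's inequality, $\sum_{i\in\mathcal I}\bB_{ii}\geq\tr\bB/4$ outside an event of probability at most $\exp(-\tr\bB/(8\|\bB\|))$.

Condition on such a set $\mathcal I$ and on the $x_i$ with $i\notin\mathcal I$. Let $\bx'$ be a conditionally independent copy of $\bx$, and $\by=\bx-\bx'$. The coordinates of $\by$ are independent, centered and bounded by $2T$, and $\E\by^T\bB\by\geq\varsigma^2\tr\bB/2$. The Hanson--Wright inequality \cite[Theorem 1.1]{RV} states that
$$
\P\big(|\by^T\bB\by-\E\by^T\bB\by|\geq s\big)\leq2\exp\Big(-\frac1{C_T}\min\Big(\frac{s^2}{\tr\bB^2},\frac s{\|\bB\|}\Big)\Big).
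$$
If $\bx^T\bB\bx$ and $\bx'^T\bB\bx'$ are both at most $\varsigma^2\tr\bB/16$, then $\by^T\bB\by\leq\varsigma^2\tr\bB/4$. Taking $s=\varsigma^2\tr\bB/4$ thus bounds the square of the conditional probability in question.
\end{proof}

Let $\|F\|_*$ be the largest of the supremum norms of $F,F',F'',F'''$ on $[0,\infty)$. For $m\in\cK$ and $r\geq0$ we have $|1+mr|\asymp1+r$. Since $\partial_m\ln(1+mr)=r/(1+mr)$ and $\cK$ is convex, for $m,m'\in\cK$,
\begin{equation}\label{Theta}
\|\Theta_m\|_*+\|(1+m\,\cdot\,)^{-1}\|_*\lesssim1,\qquad\|\Theta_m-\Theta_{m'}\|_*\lesssim|m-m'| .
\end{equation}

\begin{lemma}\label{l2}
Let $R=\sum_{i\leq p}\xi_i^2$. Uniformly over $\|F\|_*\leq1$,
\begin{gather}
|\E F(R)-F(\tau)|+\E|F(R)-F(\tau)|^2\lesssim\delta,\label{R1}\\
\Var\Big(F(R)-\sum_{i\leq p}F(c+\xi_i^2)\Big)=o(\delta),\label{R2}
\end{gather}
and
\begin{multline}\label{R3}
\E F(R)-F(\tau)=p\,\E\big[F(c+\xi^2)-F(c)-F'(c)\min(\xi^2,1)\big]\\+o(\delta)+O(1/n).
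\end{multline}
\end{lemma}

\begin{proof}
By \eqref{xi}, $\sum_i\min(\xi_i^2,1)$ has mean $\tau$ and variance $O(\delta)$, and it differs from $R$ with probability $O(\delta)$. Taylor's formula gives \eqref{R1}. The same argument shows that $R-\xi_i^2$ and $T_i=\sum_{j<i}\xi_j^2+(p-i)\tau/p$ tend to $c$ in probability, uniformly in $i$. Both are independent of $\xi_i$.

Setting $\xi_i=0$ changes the variable in \eqref{R2} by at most
$$
C\min(\xi_i^2,1)\min(|R-\xi_i^2-c|,1).
$$
So \eqref{R2} follows from the Efron--Stein inequality.

Let $G(T,u)=F(T+u)-F(T)-F'(T)\min(u,1)$. Since $\E\min(\xi^2,1)=\tau/p$, telescoping gives
$$
\E F(R)-F(\tau)=\sum_i\E\big[F(T_i+\xi_i^2)-F(T_i+\tau/p)\big]=\sum_i\E G(T_i,\xi_i^2)+O(1/n).
$$
As $|G(T,u)-G(c,u)|\lesssim\min(u^2,1)\min(|T-c|,1)$, we obtain \eqref{R3}.
\end{proof}

In the next two lemmas $\bG=(\bA-z)^{-1}$, where $\bA$ is a nonrandom real symmetric matrix of size $d\lesssim n$, and $1\leq\ell\lesssim n$. We put $m=m(z)=d^{-1}\tr\bG$, $V=d^{-1}\sum_i|\bG_{ii}-m|^2$, $\bs=(\xi_1,\dots,\xi_d)^T$ and $R=|\bs|^2$. Let $\bG^\circ$ be $\bG$ with its diagonal set to zero, so that
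\begin{equation}\label{Go}
\|\bG^\circ\|\leq2/\eta,\qquad\sum_{i,j}|\bG^\circ_{ij}|^2\leq d|m|/\eta .
\end{equation}

\begin{lemma}\label{l3}
We have
\begin{equation}\label{quad}
\E\frac{|\sum_i(\bG_{ii}-m)\xi_i^2|^2}{(1+R)^2}\lesssim\delta V,\qquad\E\frac{|\bs^T\bG\bs-mR|^2}{(1+R)^2}\lesssim\frac{|m|}\ell+\delta V .
\end{equation}
If $d=p$ and $m\in\cK$, put
$$
\zeta=\frac{\bs^T\bG\bs-mR}{1+mR},\qquad\Xi=\arg(1+\bs^T\bG\bs)-\Theta_m(R).
$$
Then
\begin{gather}
\E|\zeta|^2\lesssim\frac1\ell+\delta V,\qquad|\E\zeta|+\Big|\E\frac\zeta{1+mR}\Big|\lesssim\frac\delta\ell,\label{zeta}\\
\E\Xi^2+|\E\Xi|\lesssim\ell^{-1}+\delta V.\label{Xi1}
\end{gather}
\end{lemma}

\begin{proof}
The variables $w_i=\xi_i^2/(1+R)$ are exchangeable and nonnegative, and $\sum_i(\bG_{ii}-m)=0$. So the first expectation in \eqref{quad} equals $dV(\E w_1^2-\E w_1w_2)\leq dV\delta/n$. Also $\E|\bs^T\bG^\circ\bs|^2=2n^{-2}\sum_{i,j}|\bG^\circ_{ij}|^2\lesssim|m|/\ell$. This proves \eqref{quad} and the first bound in \eqref{zeta}.

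Let $F(r)=(1+mr)^{-j}$ with $j=1$ or $2$. By exchangeability the diagonal terms cancel exactly, and
$$
\E\big[(\bs^T\bG\bs-mR)F(R)\big]=\E\big[\xi_1\xi_2F(R)\big]\sum_{i\neq j}\bG_{ij}.
$$
The sum has modulus at most $2p/\eta$. Put $T=R-\xi_1^2-\xi_2^2$. Since $\E\xi=0$, we may replace $F(R)$ on the right by
$$
F(T+\xi_1^2+\xi_2^2)-F(T+\xi_1^2)-F(T+\xi_2^2)+F(T),
$$
which is $O(\min(\xi_1^2,1)\min(\xi_2^2,1))$. By the Cauchy--Schwarz inequality and \eqref{xi}, $\E|\xi|\min(\xi^2,1)\leq\sqrt\delta/n$. This proves the second bound in \eqref{zeta}.

Finally, $\Xi\in(-\pi,\pi)$, so $\Xi=\arg(1+\zeta)$. Since the argument is bounded, $|\Xi|\lesssim|\zeta|$ and $|\Xi-\Im\zeta|\lesssim|\zeta|^2$ for all values of $\zeta$. This gives \eqref{Xi1}.
\end{proof}

The bound $1/\ell$ in \eqref{Xi1} sums to $\ln n$ along the characteristic, which is too much when $L$ is small. The next lemma improves it.

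\begin{lemma}\label{l4}
Let $d=p$ and $L\leq\sqrt n$. Put $\hat\xi_i=\xi_iI(|\xi_i|\leq1)$, $\tilde\xi_i=\hat\xi_i-\E\hat\xi_i$ and $Q=\sum_{i\neq j}\bG_{ij}\tilde\xi_i\tilde\xi_j$. Then
\begin{equation}\label{Q4}
\E|Q|^4\lesssim(|m|^2+V)/\ell^2 .
\end{equation}
If $m\in\cK$, then
\begin{gather}
\E\big|\Xi-\Im(q(m)Q)\big|^2\lesssim\delta V+(1+V)\ell^{-5/4},\label{Xi2}\\
|\E\Xi|\lesssim\delta V+(1+V)\big(\sqrt{\delta/\ell}+\ell^{-9/8}\big)+|m'(z)|/n.\label{Xi3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\hat\bs$ and $\tilde\bs$ be the vectors with coordinates $\hat\xi_i$ and $\tilde\xi_i$. Note that $n^{-1}\lesssim\delta\leq n^{-1/2}$. For nonrandom vectors $\ba_i$, expanding the fourth power gives
\begin{equation}\label{ros}
\E\Big|\sum_i\ba_i\tilde\xi_i\Big|^4\lesssim\frac1{n^2}\Big(\sum_i|\ba_i|^2\Big)^2+\frac\delta n\sum_i|\ba_i|^4 .
\end{equation}
Let $\tilde\bs'$ be an independent copy of $\tilde\bs$. The decoupling inequality \cite[Theorem 6.1.1]{Ve} states that $\E F(\tilde\bs^T\bB\tilde\bs)\leq\E F(4\tilde\bs^T\bB\tilde\bs')$ for convex $F$ and real $\bB$ with zero diagonal. Applied to the real and imaginary parts of $\bG^\circ$, it gives $\E|Q|^4\lesssim\E|\tilde\bs^T\by|^4$, where $\by=\bG^\circ\tilde\bs'$. With $\Lambda=(|m|^2+V)/\eta^2$, the last identity in \eqref{std} shows that $\sum_i(\sum_j|\bG_{ij}|^2)^2\leq p\Lambda$. So \eqref{ros} yields $\E|\by|^4\lesssim\Lambda$ and $\sum_i\E|y_i|^4\lesssim\delta\Lambda$. One more application of \eqref{ros} gives $\E|Q|^4\lesssim(n^{-2}+\delta^2/n)\Lambda$, which is \eqref{Q4}.

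Now let $m\in\cK$, $\zeta_0=q(m)Q$ and $e=\zeta-\zeta_0$. Then
\begin{multline*}
e=\frac{\sum_i(\bG_{ii}-m)\xi_i^2}{1+mR}+\frac{(\bs-\hat\bs)^T\bG^\circ(\bs+\hat\bs)}{1+mR}\\
+\frac{\hat\bs^T\bG^\circ\hat\bs-Q}{1+mR}+Q\Big(\frac1{1+mR}-q(m)\Big).
\end{multline*}
We bound the second moments of these four terms. The first is $O(\delta V)$ by \eqref{quad}. Put $\nu=\E\hat\xi_1=-\E\xi I(|\xi|>1)$, so that $\nu^2\leq\delta/n^2$. The $i$th coordinate of $\bG^\circ(\bs+\hat\bs)$ is independent of $\xi_i$, and $|\bs-\hat\bs|^2\leq R$. By the Cauchy--Schwarz inequality and \eqref{Go}, the second term contributes at most a constant times
$$
\E\sum_iI(|\xi_i|>1)\big|(\bG^\circ(\bs+\hat\bs))_i\big|^2\lesssim\frac\delta n\Big(\frac1\eta+\frac{p\nu^2}{\eta^2}\Big)\lesssim\frac\delta\ell .
$$
With ${\bf1}$ the vector of ones, the numerator of the third term is $2\nu{\bf1}^T\bG^\circ\tilde\bs+\nu^2{\bf1}^T\bG^\circ{\bf1}$. It contributes $O(\delta/\ell^2)$. In the fourth term the factor after $Q$ is bounded and has second moment $O(\delta)$, by \eqref{R1}. So by \eqref{Q4} this term contributes $O((1+V)\sqrt\delta/\ell)$. Since $\sqrt\delta\lesssim\ell^{-1/4}$,
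\begin{equation}\label{e2}
\E|e|^2\lesssim\delta V+(1+V)\ell^{-5/4}.
\end{equation}

For all values of $\zeta$,
$$
|\Xi-\Im\zeta|\lesssim\min(|\zeta|,|\zeta|^2),\qquad|\Xi-\Im(\zeta-\zeta^2/2)|\lesssim\min(|\zeta|^2,|\zeta|^3).
$$
As $|\zeta|\leq2\max(|e|,|\zeta_0|)$, it follows that
$$
|\Xi-\Im\zeta_0|\lesssim|e|+|\zeta_0|^2,\qquad|\Xi-\Im(\zeta-\zeta_0^2/2)|\lesssim|e|^2+|e||\zeta_0|+|\zeta_0|^3 .
$$
The first inequality, \eqref{e2} and \eqref{Q4} prove \eqref{Xi2}. To get \eqref{Xi3} from the second, use also \eqref{zeta}, the bound $\E|Q|^2\lesssim1/\ell$, and
$$
|\E Q^2|\leq\frac2{n^2}\Big|\tr\bG^2-\sum_i\bG_{ii}^2\Big|\lesssim\frac{|m'(z)|+1+V}n,
$$
together with $n^{-1}\lesssim\sqrt{\delta/\ell}$.
\end{proof}

\section{Appendix 2}

It remains to prove \eqref{YY}. We take $\varpi_n=\tilde v^2/v^2$, where $\tilde v=\Var(XI(X^2\leq n))\to1$. If $L>\sqrt n$, then $Y_k=0$ and $\ln n\leq2\ln L$, so there is nothing to prove. Assume $L\leq\sqrt n$.

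Let $z=z_k$, $\mu$, $q$ belong to the characteristic ending above $x$, and $z'$, $\mu'$, $q'$ to the one ending above $x'$. Write $m(\cdot)=m_{k-1}(\cdot)$. We use \eqref{Ydef}, the formula $2\,\Im A\,\Im B=\Re(A\bar B-AB)$, and the resolvent identity
$$
\sum_{i,j}\bG_{k-1}(z)_{ij}\bG_{k-1}(w)_{ij}=p\,\frac{m(z)-m(w)}{z-w}
$$
for $w=\bar z'$ and $w=z'$. The quotient is a derivative if $w=z$. They give
\begin{equation}\label{YYk}
\E_{k-1}Y_k(x)Y_k(x')=\frac{\tilde v^2c_n}n\Re\Big[q\bar q'\,\frac{m(z)-\overline{m(z')}}{z-\bar z'}-qq'\,\frac{m(z)-m(z')}{z-z'}\Big]+r_k .
\end{equation}
Here $r_k$ comes from the terms $i=j$, and $\|r_k\|_1\lesssim1/n$ by \eqref{ll1}.

Replacing $m$ by $\mu_{k/n}$ changes the right side by $O((\delta+\ell_k^{-3/5})/\ell_k)$ in $L^1$. For the first quotient this follows from \eqref{ll2}, since $|z-\bar z'|\geq\Im z\asymp\Im z'$. For the second it follows in the same way if $|z-z'|>\Im z/4$, and otherwise from Cauchy's formula on the circle of radius $\Im z/2$ about $z$. These errors sum to $O(1+\delta\ln n)=O(1)$.

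After the replacement, the second quotient is $(\mu-\mu')/(z-z')$. It is bounded by \eqref{stab}, so its total contribution is $O(1)$. For the first quotient put $w_0=n(x-x')+4i$ and $\Delta=v(\bar q'-q)$. Then
$$
\tau q\bar q'(\mu-\bar\mu')=\bar q'-q,\qquad n(z-\bar z')=w_0+(n-k)\Delta,\qquad\Im\Delta\asymp|\Delta|\asymp1 .
$$
Hence, up to $O(1)$ in $L^1$, the sum of \eqref{YYk} over $k>k_1$ equals
$$
\varpi_n\Re\sum_{j=0}^{n_1-1}\frac\Delta{w_0+j\Delta}=\varpi_n\ln\frac{|w_0+n_1\Delta|}{|w_0|}+O(1).
$$
The comparison with the integral is valid because the derivative of the summand in $j$ is $O((1+j)^{-2})$. Finally, $|w_0|\asymp n(|x-x'|+n^{-1})$ and $nL^{-3/4}\lesssim|w_0+n_1\Delta|\lesssim n$. This proves \eqref{YY}. \qed

\end{document}
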